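\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{Dimer and trimer insulators in a mixture of SU($N$) fermions and scalar bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of scalar bosons and SU($N$) fermions with on-site repulsions. For $N=3$, numerical work has found an insulator on the line $\rho_B+\frac23\rho^F=1$, which has no counterpart at zero hopping. We prove that it exists in the thermodynamic limit when the repulsions are strong and the bosons are light. It is one of $N-1$ dimer insulators that occur for every $N\ge2$. We obtain their critical couplings and, near them, asymptotically exact gaps for balanced and imbalanced populations. An imbalance splits the $N=3$ state into three flavor-selective plateaus of equal width. Dimer insulators that are not flavor selective occur for both even and odd $N$. We also prove a trimer insulator for $N\ge4$. The results cover hard-core bosons with $t_B\gg t_F$, and soft-core bosons at large filling with $t_B=t_F$.
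\end{abstract}

\maketitle

\section{Introduction}

Optical lattices allow bosons and fermions to be mixed with controlled densities, tunneling rates and interactions. A repulsion between the species can make such a mixture incompressible even though neither density is an integer. The simplest example is the mixed Mott insulator, with $\rho_B+\rho^F=1$. It was found in simulations with polarized fermions~\cite{Zujev} and observed with ytterbium isotopes~\cite{Sugawa}.

Internal states of the fermions enlarge this family. For two flavors, density matrix renormalization group (DMRG) studies found an insulator in which the bosons are commensurate with a single flavor~\cite{Avella,Guerrero}. Silva-Valencia and Mendoza-Arenas~\cite{SVMA} extended these calculations to SU(3) fermions and hard-core bosons with equal hopping amplitudes. For a balanced mixture they reported insulators on the lines $\rho_B+c\rho^F=1$ with $c=1,\frac23,\frac12,\frac13$. The state with $c=\frac23$, which they named FS-2, splits under an imbalance into three plateaus, each tying the bosons to two flavors. From preliminary data for $N=4$ they expected a state tied to three flavors. They also suggested that, apart from the mixed Mott state, insulators that are not flavor selective require odd $N$. Finally, they expected their states to reappear between the Mott lobes of soft-core bosons.

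The lines $c=1,\frac12,\frac13$ can be understood at zero hopping, where every boson-free site holds one, two or three fermions. Such states are the starting point of composite-fermion~\cite{Lewenstein} and strong-coupling~\cite{Mering} theories. Rigorous gap bounds also exist for insulators with an atomic limit. Aizenman \textit{et al.} treated hard-core bosons in a staggered potential~\cite{ALSSY}, and Grover recently proved the Mott gap of the strongly repulsive half-filled Hubbard model on any graph~\cite{Grover}. The FS-2 state is different: it has $3/2$ fermions per boson-free site, and its gap is produced by the hopping. Its closest relatives are the dimerized and trimerized phases of the SU($N$) Hubbard chain~\cite{Buchta,Szirmai}, the molecular phases of the Falicov-Kimball chain~\cite{GUJ}, and the plateaus that neighbor repulsion adds to two-flavor mixtures~\cite{Gomez}. The published evidence for the FS-2 state itself is numerical.

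Here we prove that this state exists, and we extend it to every $N$. Light bosons cut the fermions into short clusters, and counting the most strongly bound clusters gives the positions and widths of the plateaus. We obtain the three FS-2 relations of Ref.~\cite{SVMA}, the expected $N=4$ state, and new lines that lie outside their classification. The proof requires light bosons, so it does not cover the hard-core, equal-hopping parameters of that work.

Section~\ref{sec:model} defines the model, the gaps and the parameter regime. Section~\ref{sec:results} states and derives the results, and Sec.~\ref{sec:conc} summarizes them. The stability result on which they rest is proved in the Appendix.

\section{Bose-Fermi-Hubbard Model}\label{sec:model}

On an open chain of $L$ sites the Hamiltonian is
\begin{equation}\label{H}
\hat H=-t_B\sum_i(\hat b_i^\dagger\hat b_{i+1}+\text{H.c.})-t_F\sum_i\hat F_i
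+\sum_i\Big[\frac{U_{BB}}2\hat n^B_i(\hat n^B_i-1)+\frac{U_{FF}}2\hat n_i(\hat n_i-1)+U_{BF}\hat n^B_i\hat n_i\Big].
\end{equation}
Here $\hat F_i=\sum_{\alpha=1}^N(\hat f^\dagger_{\alpha,i}\hat f_{\alpha,i+1}+\text{H.c.})$, the operator $\hat n_i^B$ counts bosons, and $\hat n_i=\sum_\alpha\hat n_{\alpha,i}$ counts fermions. All couplings are positive, and $t_F=1$ sets the energy scale. The densities are $\rho_B$, $\rho_\alpha$ and $\rho^F=\sum_\alpha\rho_\alpha$.

We consider bosonic densities between two integers $n_0\ge0$ and $n_0+1$, and define
\begin{equation}
\hat\sigma_i=\hat n_i^B-n_0,\qquad h=n_0+1-\rho_B,\qquad \tau=(n_0+1)t_B .
\end{equation}
Hard-core bosons correspond to $n_0=0$ and $U_{BB}=\infty$. The density vector $\rho=(h,\rho_1,\dots,\rho_N)$ is the spatial average of $\hat\bn_i=(1-\hat\sigma_i,\hat n_{1,i},\dots,\hat n_{N,i})$.

Let $e(\rho)$ be the ground-state energy per site in the thermodynamic limit. It is convex, being the Legendre transform of the ground-state pressure. Its subgradients $\mu=(\mu_0,\mu_1,\dots,\mu_N)$ at $\rho$ are the chemical potentials compatible with that density. The bosonic gap $\Delta_B$ is the jump of $\partial e/\partial\rho_B$ at fixed $\rho_\alpha$. It is the width of the plateau in the $\rho_B$--$\mu_B$ curve, and it equals the range of $\mu_0$ over the subgradients. The flavor gaps $\Delta_\alpha$ are defined in the same way.

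Our regime is described by
\begin{equation}
J=\frac{\tau^2}{U_{BF}},\qquad
\eta=\max\Big\{\frac{\tau}{U_{FF}},\frac{U_{FF}}{U_{BF}},\frac{U_{BF}}{U_{BB}}\Big\}.
\end{equation}
We fix $N$ and $J$ and take $\eta$ small, always after the thermodynamic limit. This forces $\tau\gg t_F$. All estimates are uniform in $n_0$, so the regime includes equal hopping amplitudes. For example, $t_B=t_F=1$, $U_{FF}=\tau^{3/2}$, $U_{BF}=\tau^2/J$ and $U_{BB}=\tau^{5/2}$ give $\eta=O(n_0^{-1/2})$.

\section{Results}\label{sec:results}

Fix an integer $k$ with $1\le k\le N-1$. Up to an affine function of $L$ and the particle numbers, the on-site part of Eq.~\eqref{H} is $\sum_i(\hat D_i+\hat Y_i)$, where
\begin{align}
\hat D_i&=\frac{U_{BB}}2\hat\sigma_i(\hat\sigma_i-1)+U_{BF}\hat\sigma_i\hat n_i
+\frac{U_{FF}}2\big[(\hat n_i-k)(\hat n_i-k-1)-k(k+1)\hat\sigma_i\big],\\
\hat Y_i&=\frac{2J}{k(k+1)}\big[(2k+1)(1-\hat\sigma_i)-\hat n_i\big].
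\end{align}
From now on $e$ refers to this shifted Hamiltonian, which has the same gaps. For small $\eta$ we have $\hat D_i\ge0$, with two kinds of zero. A \emph{B site} has $\sigma=1$ and $n=0$. An \emph{F site} has $\sigma=0$ and $n\in\{k,k+1\}$. The term $\hat Y_i$ equals $0$ on a B site and $2J/n$ on an F site.

A configuration of such sites is a sequence of \emph{tiles}. A tile is a cluster of $\ell\ge0$ F sites followed by one B site. A virtual boson hop from a B site onto an F site gains the usual second-order energy $J/n$. Together with $\hat Y_i$, this suggests the tile Hamiltonian
\begin{equation}\label{K}
\hat K_\ell=\sum_{i=1}^{\ell-1}\hat w_i-\sum_{i=1}^{\ell}\mu\cdot\hat\bn_i+p(\ell+1),\qquad
\hat w_i=\frac J{\hat n_i}+\frac J{\hat n_{i+1}}-\hat F_i .
\end{equation}
Here $p$ is a pressure and $\hat F_i$ is restricted to F sites. The operator $\hat K_\ell$ conserves the \emph{content} $\sum_i\hat\bn_i$. The \emph{density} of a tile is its content divided by $\ell+1$.

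Convergence of the energy to that of the tile model would not prove a gap, because a small error can round off a cusp. The following result excludes this.

\begin{proposition}
Suppose that at $(\mu,p)=(\mu^0,p^0)$ all $\hat K_\ell$ are nonnegative, that some $\hat K_\ell$ has a zero eigenvalue, and that $\hat K_\ell\ge c\ell-C$ for constants $c,C>0$. Let $\mathcal P$ be the convex hull of the densities of the zero-energy tiles. As $\eta\to0$:

(a) $e(\rho)\to\mu^0\cdot\rho-p^0$ for all $\rho\in\mathcal P$.

(b) If some zero-energy tile has $\ell\ge2$, and $\rho$ is in the relative interior of $\mathcal P$, then $e$ has subgradients at $\rho$ that converge to $\mu^0$.
\end{proposition}

To apply it we need the spectrum on two sites and a bound on three. Define
\begin{equation}
M=\min\{k+1,N-k\},\qquad g=\frac Jk+\frac J{k+1},\qquad
\epsilon=M-g=M\Big(1-\frac{U^*_{BF}}{U_{BF}}\Big),\qquad
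U^*_{BF}=\frac{(2k+1)\tau^2}{k(k+1)M}.
\end{equation}

On two F sites with equal occupations, $\hat w=2J/n>0$. With $2k+1$ fermions, each flavor that occurs exactly once is a pseudospin $1/2$, labelled by its site. There are at most $2M-1$ such flavors. The hopping is $\hat S^++\hat S^-$ restricted to $S^z=\pm\frac12$, with eigenvalues $\pm(S+\frac12)\in\{\pm1,\dots,\pm M\}$. Hence $\hat w\ge-\epsilon$.

We call the states with $\hat w=-\epsilon$ \emph{dimers}, and one-site clusters \emph{monomers}. Dimers exist exactly for the contents in which $2k+1$ fermions are shared among the flavors as evenly as possible. If $\epsilon<1$, all other eigenvalues of $\hat w$ are positive. For $N=2k+1$ the dimer is unique and is an SU($N$) singlet.

On three F sites with equal occupations, $\hat w_1+\hat w_2>0$. Otherwise one site differs from the other two. At fixed fermion number, let $a_j$ be the norm of the component in which this site is at position $j$. Since $2J/(k+1)\ge2g/3$,
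\[
\langle\hat w_1+\hat w_2\rangle\ge\tfrac53g(a_1^2+a_3^2)+2ga_2^2-2Ma_2(a_1+a_3).
\]
Therefore, for $y\ge0$,
\begin{equation}\label{three}
\big(\tfrac53g+y\big)(2g+y)>2M^2\quad\Longrightarrow\quad \hat w_1+\hat w_2+y>0 .
\end{equation}

\subsection{Balanced flavor populations}

\begin{theorem}\label{t1}
Let $N\ge2$, $1\le k\le N-1$ and $U^*_{BF}<U_{BF}<2U^*_{BF}$, that is, $0<\epsilon<M/2$. Consider a balanced mixture with
\begin{equation}\label{line}
\rho_B+\frac{2}{2k+1}\rho^F=n_0+1,\qquad 0<\rho^F\le\frac{2k+1}3 .
\end{equation}
Then $\Delta_B$ and every $\Delta_\alpha$ exceed a positive constant for all sufficiently small $\eta$.
\end{theorem}

\begin{proof}
Take $p=0$ and $\mu=(-\epsilon/2,0,\dots,0)$, so that each F site costs $\epsilon/2$. Then $\hat K_0=0$ and $\hat K_1=\epsilon/2$. Also $\hat K_2=\hat w_1+\epsilon\ge0$, and it vanishes only on dimers.

The hypothesis of Eq.~\eqref{three} holds with $y=\epsilon$, because $(\frac53M-\frac23\epsilon)(2M-\epsilon)>2M^2$ for $\epsilon<M/2$. For $\ell\ge3$, split off the first site if $\ell$ is odd, or the first two sites and their bond if $\ell$ is even. Group the remaining bonds and sites in consecutive pairs. This gives
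\begin{equation}\label{long}
\hat K_\ell\ge c\,\lfloor(\ell-1)/2\rfloor,\qquad c>0 .
\end{equation}

Now add $s(-2k-1,2,\dots,2)$ to $\mu$. Each F site changes its energy by $\pm s$, and dimers are unaffected. For small $|s|$ the hypotheses of the Proposition still hold, and the zero-energy tiles are the lone B site and the dimers. If $\rho^F<(2k+1)/3$, the balanced density is a combination of all these tiles with positive weights. It therefore lies in the relative interior of $\mathcal P$.

If $\rho^F=(2k+1)/3$, also raise $p$ by a small $s'>0$ and $\mu_0$ by $3s'/2$. This changes $\hat K_\ell$ by $s'(1-\ell/2)$ and leaves only the dimers at zero energy. The balanced density is their barycenter.

In both cases, part (b) applies to an interval of values of $s$. Every component of $\mu$ varies with $s$, which proves the claim.
\end{proof}

For $N=3$ and $k=1$, Eq.~\eqref{line} is the FS-2 line, and the range of couplings is $\frac34<U_{BF}/\tau^2<\frac32$. The theorem includes the densities $\rho^F=1$, $\rho_B=1/3$ studied in Ref.~\cite{SVMA}. At that point the only zero-energy tile has three sites, one boson, and a singlet with one fermion of each flavor. This matches the three-site cell of the DMRG profiles. In our regime every flavor of the balanced state has a gap.

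The theorem also gives lines that are absent from Ref.~\cite{SVMA}. For hard-core bosons these include $\rho_B+\frac25\rho^F=1$ for $N=3$, and $\rho_B+\frac23\rho^F=1$ already for $N=2$.

A smaller $J$ favors longer clusters. This yields the three-flavor line expected for $N=4$.

\begin{theorem}\label{t2}
Let $N\ge4$ and let $J$ be sufficiently close to $2/5$. For a balanced mixture with $\rho_B+\frac34\rho^F=n_0+1$ and $0<\rho^F<1$, the gap $\Delta_B$ exceeds a positive constant for all sufficiently small $\eta$.
\end{theorem}

\begin{proof}
Take $k=1$, $p=0$ and $\mu_\alpha=\mu_F$ for all $\alpha$. Singly and doubly occupied sites cost $\lambda_1=-\mu_0-\mu_F$ and $\lambda_2=-\mu_0-2\mu_F$. Start with $\lambda_1=0$ and put $x=\lambda_2-J$.

Decompose a cluster state according to the positions of its doubly occupied sites, and replace each component by its norm. This bounds $\hat K_\ell$ below by a model of hard-core particles with hopping $M=2$, which is a free-fermion problem. With $d$ doubly occupied sites and $\ell\ge2$,
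\begin{equation}\label{free}
\hat K_\ell\ge2J(\ell-1)+\sum_{j=1}^d(\varepsilon_j+x).
\end{equation}
Here $\varepsilon_1\le\varepsilon_2\le\cdots$ are the levels of an $\ell$-site chain with hopping $-2$ and potential $J/2$ on its two ends.

For $\ell=3$ and $d=1$ the bound is attained by four distinct flavors in a totally antisymmetric flavor state. Their spatial wave function is symmetric, so both hopping amplitudes equal 2. Set $J=0.4$ and $x=\sqrt{8.01}-1.7>1.13$. Then this trimer has zero energy. The other sectors with $\ell=3$ are positive, since $\varepsilon_2,\varepsilon_3>0$.

For the other lengths use $\varepsilon_j\ge-4\cos[j\pi/(\ell+1)]$, together with the exact values $\varepsilon_1=-1.8$ for $\ell=2$ and $\varepsilon_2=0.1-\sqrt{4.01}$ for $\ell=5$. For $\ell=2,4,5,6,7$, the right side of Eq.~\eqref{free} then exceeds $0.12$, $0.18$, $0.09$, $0.16$, $0.13$, respectively, for every $d$.

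For $\ell\ge8$ let $f(q)=\max\{0,4\cos q-1.13\}$ and $\delta=\pi/(\ell+1)$. Direct integration gives $\int_0^\pi f<0.76\pi$. The function $f$ is concave on its support and $|f'|\le4$. The trapezoid rule can therefore overestimate the integral only on the cell containing the kink, and by at most $\delta^2/2$. Thus $\sum_{j=1}^\ell f(j\delta)\le0.76(\ell+1)-1.435+\delta/2$, and
\[
\hat K_\ell\ge0.04\,\ell-0.125-\frac{\pi}{2(\ell+1)}>0 .
\]

So every sector has energy at least $c\ell$, except the lone B site, the singly occupied monomers and the four-fermion trimers. Now make $\lambda_1$ small and positive, let $J$ vary slightly, and adjust $\lambda_2$ to keep the lowest trimer at zero energy. Each $\hat K_\ell$ changes by a small multiple of $\ell$. Only the lone B site and four-fermion trimers remain at zero energy. By flavor symmetry, the stated densities lie in the relative interior of $\mathcal P$. At fixed $J$ the sum $2\lambda_1+\lambda_2$ is fixed, so $\mu_0=\lambda_2-2\lambda_1$ sweeps an interval. Part (b) of the Proposition completes the proof.
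\end{proof}

\subsection{Imbalanced flavor populations}

Near the critical coupling we can determine the gaps for general populations. The monomer contents generate the cone
\[
\mathcal C=\{\rho:\ kh\le\rho^F\le(k+1)h,\ \ 0\le\rho_\alpha\le h\},
\]
because its section at $h=1$ has integer vertices. Write $\rho\in\mathcal C$ as a nonnegative combination of monomer and dimer contents, and let $n_d(\rho)$ be the largest possible total weight of the dimers. This function is concave and piecewise linear, and it is positive in the interior of $\mathcal C$.

\begin{theorem}\label{t3}
Let $0<\epsilon<\min\{1,M/5\}$. Let $\rho$ be in the interior of $\mathcal C$, with $2h-n_d(\rho)<1$. As $\eta\to0$, the gaps $\Delta_B$ and $\Delta_\alpha$ converge to $\epsilon$ times the size of the jump of $\partial n_d/\partial h$ and $\partial n_d/\partial\rho_\alpha$, respectively. If instead $\epsilon\le0$, all gaps tend to zero at interior points of $\mathcal C$ with $h<1/2$.
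\end{theorem}

\begin{proof}
The quantity $-\epsilon n_d(\rho)$ is the value of a linear program. Its dual maximizes $\mu\cdot\rho$ over the $\mu$ for which all monomers and dimers have nonnegative energy at $p=0$. The dual solutions form the set $\mathcal F$ of subgradients of $-\epsilon n_d$ at $\rho$.

For $\mu\in\mathcal F$, each term $-\mu\cdot\hat\bn_i$ is nonnegative on F sites. Since $\epsilon<1$, also $\hat K_2\ge0$, and only dimers can make it vanish. Since $g>4M/5$, Eq.~\eqref{three} applies with $y=0$. Grouping the bonds as before gives Eq.~\eqref{long}. The hypotheses of the Proposition therefore hold with $p^0=0$.

Let $\mu$ be in the relative interior of $\mathcal F$. By strict complementarity~\cite{GT}, some optimal decomposition gives positive weight to every monomer and dimer whose dual constraint is tight throughout $\mathcal F$. These are exactly the ones with zero energy at $\mu$, and they include a dimer because $n_d>0$. The decomposition has $h-n_d$ clusters per site, which leaves $1-2h+n_d>0$ lone B sites. Hence $\rho$ is in the relative interior of $\mathcal P$. By part (b), $\mu$ is a limit of subgradients of $e$.

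By part (a), $e\to-\epsilon n_d$ on a neighborhood of $\rho$. When convex functions converge pointwise on an open convex set, their subgradients at a point eventually lie in any neighborhood of the subgradients of the limit (Theorem 24.5 of Ref.~\cite{Rock}). So the set of subgradients of $e$ converges to $\mathcal F$, and its width in each direction converges too.

For $\epsilon\le0$ take $\mu^0=0$ and $p^0=0$. Then $\hat w_i\ge0$, Eq.~\eqref{long} holds, and the lone B site and all monomers have zero energy. Part (a) gives $e\to0$ on $\mathcal C\cap\{h\le1/2\}$, so the gaps tend to zero in its interior.
\end{proof}

It remains to evaluate $n_d$.

\emph{The case $N=2k+1$.} The only dimer content is $(2,1,\dots,1)$. Requiring $\rho-n_d(2,1,\dots,1)\in\mathcal C$ gives
\begin{equation}\label{nd}
n_d=\min\big\{(k+1)h-\rho^F,\ \ h-\max_\alpha\rho_\alpha,\ \ \min_\alpha\rho_\alpha,\ \ \rho^F-kh\big\}.
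\end{equation}
The four branches have slopes $k+1$, $1$, $0$ and $-k$ in $h$. For a balanced mixture they all meet on the line~\eqref{line}. For $\rho^F<N/3$ we obtain
\begin{equation}
\Delta_B\to N\epsilon,\qquad\Delta_\alpha\to2\epsilon .
\end{equation}
In particular, for $N=3$ the FS-2 gap tends to $6t_F-9\tau^2/(2U_{BF})$, and the lobe opens at $U^*_{BF}=3\tau^2/(4t_F)$.

Now let $N=3$ and $\rho_1>\rho_2>\rho_3$, with $\rho_1<\rho_2+\rho_3$ and $2\rho_1+2\rho_2-\rho_3<1$. As $h$ increases, the branches of Eq.~\eqref{nd} take over in the order written. The three kinks are at
\begin{equation}
\rho_B+\rho_2+\rho_3=n_0+1,\qquad
\rho_B+\rho_1+\rho_3=n_0+1,\qquad
\rho_B+\rho_1+\rho_2=n_0+1 .
\end{equation}
For $n_0=0$ these are the three relations found in Ref.~\cite{SVMA}. On each of them, the gaps of the bosons and of the two named flavors tend to $\epsilon$. The gap of the third flavor tends to zero. Flavor selectivity thus reflects which constituent limits the number of singlets.

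The three widths add up to the balanced width $3\epsilon$. The DMRG widths of Ref.~\cite{SVMA} are $0.45$, $0.53$ and $0.63$, with sum $1.61$, and the balanced value there is $1.65$. They nearly obey this sum rule, although those parameters are outside our regime. For larger odd $N$, Eq.~\eqref{nd} shows that at most three of the split plateaus keep a finite width, rather than one for every pair of flavors.

\emph{The case $N\ne2k+1$.} Each dimer uses one site of each occupation. Hence $n_d$ is at most the smaller of the densities $(k+1)h-\rho^F$ and $\rho^F-kh$ of the two kinds of F site. This bound is attained near the balanced line.

To see this, remove monomers of the majority occupation until the two densities are equal. The remainder, if shared among dimers, has nearly $(2k+1)/N$ fermions of each flavor per dimer. This number lies strictly inside $(0,1)$ or $(1,2)$, so the remainder is a combination of dimer contents. Thus
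\begin{equation}
n_d=\min\{(k+1)h-\rho^F,\ \rho^F-kh\}
\end{equation}
near the balanced line. For $\rho^F<(2k+1)/3$, the plateau has width $\Delta_B\to(2k+1)\epsilon$, and a small imbalance neither moves nor splits it.

For even $N$, all $N-1$ dimer insulators are of this kind. Additional insulators that are not flavor selective are therefore not restricted to odd $N$ in the model~\eqref{H}.

\section{Conclusions}\label{sec:conc}

We have proved that the Bose-Fermi-Hubbard chain with purely on-site repulsions has insulators with no atomic limit. For every $N\ge2$ there are $N-1$ dimer lines, each present for $U^*_{BF}<U_{BF}<2U^*_{BF}$ with its own $U^*_{BF}$. For $N\ge4$ there is also a trimer line. The FS-2 state is the dimer insulator with $N=3$ and $k=1$.

Near $U^*_{BF}$, the gaps follow from the maximal number of dimers. A small imbalance splits a dimer plateau exactly when the dimer is an SU($N$) singlet. All these states also occur between the Mott lobes of soft-core bosons at large filling with $t_B=t_F$.

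Our threshold on $\eta$ is not explicit, and we have not determined the spatial order of the clusters. For hard-core bosons with $t_B=t_F$, the existence of the FS-2 state still rests on numerical evidence, and the fate of the new lines is open.

\appendix
\section{Proof of the Proposition}

The idea is to show that a ground state with the wrong particle numbers contains a defective tile that can be located at a small energy cost. Removing that tile then lowers the energy.

After a Jordan-Wigner transformation the chain is a tensor product with a nearest-neighbor Hamiltonian, so sites can be traced out or inserted. We let $\mu\to\mu^0$ as $\eta\to0$, and $\hat K_\ell$ is always evaluated at $(\mu^0,p^0)$. Constants $C$ are independent of $\eta$, $L$, $n_0$ and the state. The symbol $o(1)$ vanishes as $\eta\to0$ with the same uniformity, but it may depend on the length of the fixed interval under discussion.

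\subsection{Local estimates}

Write
\[
\hat G=\sum_i(\hat D_i+\hat m_i+p)+\sum_i\hat T_i,\qquad \hat m_i=\hat Y_i-\mu\cdot\hat\bn_i,
\]
where $\hat T_i$ is all the hopping on the bond $(i,i+1)$. We keep the two end sites free of fermions, which does not affect the thermodynamic limit. Let $E_L$ be the lowest eigenvalue of $\hat G$ over all particle numbers. We choose $p=\sup_\rho[\mu\cdot\rho-e(\rho)]$, so that $E_L/L\to0$. The \emph{excess energy} of a state is $\langle\hat G\rangle-E_L$. All vectors below have definite particle numbers.

Call a site \emph{high} if $D_i\ne0$. For small $\eta$:
\begin{itemize}
\item $D_i\ge U_{FF}$ on every high site;
\item $D_i=(1+o(1))U_{BF}n_i$ if $\sigma_i=1$;
\item $D_i\ge U_{BB}\sigma_i^2/5$ if $\sigma_i\notin\{0,1\}$.
\end{itemize}
In particular $|\hat m_i|\le C+o(1)\hat D_i$.

Let $\hat s_i=|\sigma_i=0\rangle\langle\sigma_i=1|$. Split the boson hopping into $\hat T^B_i=-\tau(\hat s_i^\dagger\hat s_{i+1}+\text{H.c.})$ and a remainder $\hat T_i'$. Each matrix element of $\hat T'_i$ involves a configuration with some $\sigma\notin\{0,1\}$, and is at most $\tau(1+|\sigma_i|+|\sigma_{i+1}|)$.

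For a unit vector $\phi$ in the occupation basis, define $[X]=\sum_{x,y}|\phi(x)X_{xy}\phi(y)|$. Put $d=\langle\hat D_i+\hat D_{i+1}\rangle$. The Cauchy-Schwarz inequality gives the following bounds on the parts of $\hat T_i$:
\begin{equation}\label{bounds}
\begin{array}{ll}
\text{all fermion hops:}& C,\\
\text{fermion hops to or from a configuration with $i$ or $i+1$ high:}& C\sqrt{d/U_{FF}},\\
\hat T_i^B\text{, with fermions on exactly one of the two sites:}& C\tau\sqrt{d/U_{BF}}\le C\sqrt d,\\
\hat T_i^B\text{, with fermions on both sites or on neither:}& C\tau d/U_{FF}\le C\eta d,\\
\hat T_i':& C\tau\sqrt{d/U_{BB}}\le C\sqrt{\eta d}.
\end{array}
\end{equation}
In the third line, one of the two configurations has $\sigma=1$ on a site with fermions. In the fourth, both configurations have a high site.

\begin{lemma}\label{l1}
If $\phi$ has excess energy at most 1, then $\langle\hat D_i\rangle\le C$ and $[\hat T_i]\le C$ for all $i$. Each site is high with probability $o(1)$.
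\end{lemma}

\begin{proof}
Let $i$ maximize $\langle\hat D_i\rangle$, with value $d_*$. Replace site $i$ by a B site. Its two bonds then have zero expectation, and the energy cannot fall below $E_L$. Hence
\[
d_*\le1+|\langle\hat m_i\rangle|+[\hat T_{i-1}]+[\hat T_i]\le C+C\sqrt{d_*}+o(1)d_* .
\]
So $d_*\le C$, and the other claims follow.
\end{proof}

Product states give $E_{L+L'}\le E_L+E_{L'}$. Cutting a ground state, and replacing the two sites at the cut by B sites, gives $E_L+E_{L'}\le E_{L+L'}+C$. Since $E_L/L\to0$, these inequalities imply
\begin{equation}\label{EL}
0\le E_L\le C .
\end{equation}

We use the discrete form of the IMS localization formula~\cite{CFKS}. Let $\chi_r$ be real functions of the configuration, with $\sum_r\chi_r^2=1$ on the support of $\phi$. Then
\begin{equation}\label{ims}
\sum_r\langle\chi_r\phi,\hat G\chi_r\phi\rangle=\langle\phi,\hat G\phi\rangle
-\frac12\sum_{x,y}\overline{\phi(x)}G_{xy}\phi(y)\sum_r[\chi_r(x)-\chi_r(y)]^2 .
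\end{equation}
At least one normalized vector $\chi_r\phi$ has energy no larger than the left side.

As a first use, let the $\chi_r$ record which sites of a fixed interval contain fermions. Only the hops in the second line of Eq.~\eqref{bounds} change this \emph{pattern}. So, for a state as in Lemma~\ref{l1}, the pattern can be made definite at a cost $o(1)$.

In the next two lemmas, $\phi$ has excess energy at most 1 and a definite pattern on an interval $[a,b]$ of bounded length. The sites $a$ and $b$ contain no fermions. Let $\hat P$ project onto the states with no high site in $[a,b]$, and put
\[
\hat G_{ab}=\sum_{a<i<b}(\hat D_i+\hat m_i)+\sum_{a\le i<b}\hat T_i+(b-a)p^0 .
\]

\begin{lemma}\label{l2}
$\langle\hat G_{ab}\rangle\ge\langle\hat P\sum\hat K\hat P\rangle-o(1)$, where the sum runs over the tiles in $(a,b]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l1}, $\|(1-\hat P)\phi\|=o(1)$. So $\hat m_i$ and the fermion hopping may be evaluated in $\hat P\phi$. By Eq.~\eqref{bounds}, the boson hopping is $o(1)$, except for $\hat T^B$ on bonds with fermions on exactly one site.

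For a site $j$ with fermions, let $\hat X$ be the sum of $\hat s$ over its fermion-free neighbors. We have $\hat D_j\ge V\hat n_j\hat s_j^\dagger\hat s_j$ with $V=(1-o(1))U_{BF}$. Completing the square gives
\[
\hat D_j-\tau(\hat s_j^\dagger\hat X+\hat X^\dagger\hat s_j)\ge-\frac{\tau^2}{V\hat n_j}\hat X^\dagger\hat X .
\]
The right side is bounded. On the range of $\hat P$, the operator $\hat P\hat X^\dagger\hat X\hat P$ equals the number of these neighbors. So each cluster end gains at most $J/n_j+o(1)$. Adding $Y_j=2J/n_j$ and dropping the remaining $\hat D_i\ge0$ gives Eq.~\eqref{K}.
\end{proof}

The same proof applies to the terms inside a run of $r$ consecutive sites with fermions. Their expectation, with $p^0$ in place of $p$, is at least $cr-C-o(1)$.

\begin{lemma}\label{l3}
Suppose that $p\to p^0$ and that some zero-energy tile has $\ell\ge2$. Then the chain of length $L'=L-(b-a)+\ell+1$ satisfies $E_{L'}\le\langle\hat G\rangle-\langle\hat G_{ab}\rangle+o(1)$.
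\end{lemma}

\begin{proof}
Trace out the sites strictly between $a$ and $b$, and insert the cluster of that tile. Let $j$ be its first site. Apply the unitary
\[
\exp[\hat\theta(\hat s_j^\dagger\hat s_a-\hat s_a^\dagger\hat s_j)],\qquad \hat\theta=\frac{\tau}{U_{BF}\hat n_j},
\]
and its mirror image at $b$. The two unitaries act on disjoint sites.

Initially $\sigma_j=0$, and $\sigma_a=1$ with probability $1-o(1)$. The unitary maps $|\sigma_a\sigma_j\rangle=|10\rangle$ to $\cos\theta|10\rangle+\sin\theta|01\rangle$. So $\hat T^B$ on the new bond contributes $-2\langle J/\hat n_j\rangle+o(1)$, and $\hat D_j$ contributes $\langle J/\hat n_j\rangle+o(1)$.

All other changes are small. The term $\hat D_a$ changes by $O(U_{FF}\theta^2)$, and $\hat T^B$ on the adjacent bonds changes by $O(\tau\theta^2)$. The fermion hopping and the $\hat m_i$ change by $O(\theta)$. Each of these is $o(1)$. The terms $\hat T'$ are $o(1)$ before and after, by Eq.~\eqref{bounds}.

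The terms that replace $\hat G_{ab}$ thus have expectation $\langle\hat K_\ell\rangle+o(1)=o(1)$.
\end{proof}

\subsection{Convergence of the energy}

Let $\phi$ be a product of $m$ copies of a zero-energy tile of density $\rho$, on a chain with free ends. Take the trial vector
\[
\phi+\sum\frac{\tau}{U_{BF}\hat n_j}\hat s_j^\dagger\hat s_i\,\phi ,
\]
where the sum runs over bonds joining an F site $j$ to a B site $i$. The added vectors are mutually orthogonal. As in Lemma~\ref{l3}, each of these bonds contributes $-\langle J/\hat n_j\rangle+o(1)$. Only the first cluster lacks a left neighbor. Subadditivity then gives $e(\rho)\le\mu^0\cdot\rho-p^0+C/m+o(1)$.

Since $m$ is arbitrary and $e$ is convex,
\[
\limsup e(\rho)\le\mu^0\cdot\rho-p^0\quad\text{for all }\rho\in\mathcal P .
\]
In particular $\liminf p\ge p^0$.

Conversely, fix $L$ and make the pattern of a ground state definite on the whole chain. Lemma~\ref{l2} with $a=1$ and $b=L$ gives $E_L\ge(p-p^0)L+p^0-o(1)$. By Eq.~\eqref{EL}, $\limsup p\le p^0+C/L$. As $L$ is arbitrary, $p\to p^0$. Together with $e(\rho)\ge\mu\cdot\rho-p$, this proves part (a).

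\subsection{Locating a defect}

\begin{lemma}\label{l4}
Let $u_i\in\{0,1\}$, $i\in\mathbb Z$, be functions of the configuration, with $u_i=0$ for $i<1$ and $u_i=1$ for $i>L$. Suppose that a hop on the bond $(j,j+1)$ can change $u_i$ only for $j\le i\le j+\ell_*$, where $\ell_*$ is fixed. For every large integer $R$ there are an interval $I$ of $R$ sites and a unit vector with the following properties. Its excess energy is at most $CR^{-1/4}$, and $u$ is nonconstant on $I$ throughout its support. The vector is a given ground state multiplied by a function of the configuration.
\end{lemma}

\begin{proof}
Put $R_j=2^jR$, $\kappa_j=R_j^{-1/4}$ and $\delta_j=\sum_{l\ge j}\kappa_l$. For large $R$ we have $\delta_0<1/2$. Let $A_I$ be the average of $u$ over $I$. For decreasing $j$, we construct a vector supported where $|A_I-\frac12|\le\delta_j$, for one interval $I$ of length $R_j$. For very large $j$ the ground state qualifies, with $I$ centered on the chain.

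Suppose we have such a vector for $j+1$. Consider the $R_j+1$ subintervals $I'\subset I$ of length $R_j$, and set
\[
\omega_{I'}=\max\{0,\ \delta_j-|A_{I'}-\tfrac12|\},\qquad \chi_{I'}=\omega_{I'}/\|\omega\|_2 .
\]
The number $A_I$ is the mean of the first and last $A_{I'}$, and consecutive $A_{I'}$ differ by at most $1/R_j$. So some $I'$ has $|A_{I'}-\frac12|\le\delta_{j+1}+1/R_j$. At least $\kappa_jR_j/4$ subintervals near it have $\omega_{I'}\ge\kappa_j/2$. Thus $\|\omega\|_2^2\ge R_j\kappa_j^3/16$ on the support of the vector.

One hop changes each $\omega_{I'}$ by at most $(\ell_*+1)/R_j$. For configurations $x,y$ in the support that differ by one hop,
\[
\|\chi(x)-\chi(y)\|_2^2\le\frac{4\|\omega(x)-\omega(y)\|_2^2}{\|\omega(x)\|_2^2}\le\frac{C}{R_j^2\kappa_j^3}.
\]
Only $O(R_j)$ bonds can change $\chi$, and each has $[\hat T_i]\le C$ by Lemma~\ref{l1}. By Eq.~\eqref{ims}, some $\chi_{I'}$ produces the next vector at a cost of at most $C/(R_j\kappa_j^3)=CR_j^{-1/4}$.

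These costs sum to at most $CR^{-1/4}<1$, so Lemma~\ref{l1} applies at every step. At $j=0$ we have $0<A_I<1$.
\end{proof}

\subsection{Stability of the cusp}

Let $\mathcal A$ be the affine hull of $\mathcal P$, and let $\rho$ be in the relative interior of $\mathcal P$. By part (a), the restriction of $e$ to $\mathcal A$ converges to an affine function near $\rho$. Its subgradients at $\rho$ converge to the gradient of that function. We can therefore choose $\mu\to\mu^0$ such that $\rho$ minimizes $e(\rho')-\mu\cdot\rho'$ over $\rho'\in\mathcal A$. It suffices to show that the unrestricted minimum is attained in $\mathcal A$, since $\mu$ is then a subgradient of $e$ at $\rho$.

Describe $\mathcal A$ by finitely many equations $v\cdot\rho'=v_0$. For each of them define
\[
Q_j=v_0+\sum_{i\le j}(v\cdot\bn_i-v_0).
\]
The total $Q_L$ is conserved, and $Q_1=0$ when site 1 is a B site. A zero-energy tile does not change $Q_j$ between its two bounding B sites.

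Since $\hat K_\ell\ge c\ell-C$, the zero-energy tiles have at most $\ell_*$ sites, for some $\ell_*$. For the same reason, all nonzero eigenvalues of all $\hat K_\ell$ exceed some $c_*>0$.

Fix large integers $r$ and $R$, and then take $\eta$ small. By Eq.~\eqref{EL}, $\liminf_L E_L$ is finite. There are therefore arbitrarily large $L$ such that $E_{L'}\ge E_L-\eta$ for all $L'\ge L/2$. We claim that, for these $L$, a ground state with definite particle numbers has $Q_L=0$.

Suppose instead that $Q_L>0$, reversing the signs of $v$ and $v_0$ if necessary. For $1\le i\le L$, let $j$ be the last fermion-free site in $(i-\ell_*,i]$. Set $u_i=1$ if $j$ exists and $Q_j>0$, and $u_i=0$ otherwise. A hop changes $Q$ at one site and the pattern at two sites, so Lemma~\ref{l4} applies.

Take the vector and the interval $I$ given by that lemma. Make the pattern definite on all sites within distance $r$ of $I$. The resulting vector $\phi$ has excess energy at most $CR^{-1/4}+o(1)$, and $u$ is still nonconstant on $I$.

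This pattern cannot contain $r$ consecutive sites with fermions. Replacing such a run by one B site would lower the energy by at least $cr-C-o(1)$, by Lemma~\ref{l1} and the remark after Lemma~\ref{l2}. For large $r$ this contradicts the choice of $L$. Hence the region with a definite pattern contains fermion-free sites $a\le b$ such that $[a,b]\supset I\cap[1,L]$.

Consider a configuration in the support of $\hat P\phi$, which has norm $1-o(1)$. Suppose that every tile in $(a,b]$ had the length and content of a zero-energy tile. Then $Q_j$ would be the same on all B sites of $[a,b]$, and $u$ would be constant on $I$. This also holds when $I$ extends past an end of the chain, since $Q_1=0$ and $Q_L>0$.

So at least one tile lies in a sector where $\hat K\ge c_*$. Lemmas~\ref{l2} and~\ref{l3} now give
\[
E_L-\eta\le E_{L'}\le E_L+CR^{-1/4}-c_*+o(1).
\]
This is impossible for large $R$ and small $\eta$, which proves the claim.

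Let $\rho_L$ be the densities of these ground states. They are bounded, by Lemma~\ref{l1}, and they satisfy $v\cdot\rho_L=v_0(1-1/L)$ for each defining equation. Subadditivity gives $e(\rho_L)-\mu\cdot\rho_L+p\le E_L/L\to0$. Any limit point of $\rho_L$ lies in $\mathcal A$. By lower semicontinuity of $e$, it is an unrestricted minimizer. This proves part (b). \hfill$\square$

\end{document}
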